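# Manipulation-Robust Inference for Multidimensional RDD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passing a manipulation test gives no guarantee for the confidence interval reported afterwards. This paper studies intervals for the regression discontinuity design that need no such test. They cover the average effect at the boundary in finite samples, however many units cross into the treatment region and however those units are selected. For every boundary in every dimension, I determine the shortest possible length up to constants and construct an interval that attains it. The answer depends on the geometry of the boundary. Suppose that the model has $s>1$ derivatives and that nobody in fact manipulates. For a scalar cutoff or a rectangular rule, the optimal length is $n^{-1/3}$ for every $s$, instead of the usual $n^{-s/(2s+1)}$. For a boundary with exactly $\rho\in(1,s)$ derivatives, it is $n^{-s/(2s+\rho)}$. Among regular boundaries, robustness costs nothing in rate if and only if the boundary is fractal. On all the others, slightly more than $n^{s/(2s+1)}$ manipulators can pass every test and invalidate the conventional interval.

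## 1 Introduction

A regression discontinuity design (RDD) compares units just inside and just outside a treatment region defined by an observed score. In the multidimensional RDD (MRDD), the score is a vector, such as a pair of exam results or a location, and the cutoff becomes a boundary. The comparison is credible only if units do not choose their side. Researchers therefore check that the density of the score does not jump, as the model of Lee (2008) implies, and report a conventional confidence interval when the check is passed.

Such manipulation tests exist for scalar scores (McCrary, 2008; Cattaneo, Jansson and Ma, 2020; Bugni and Canay, 2021), for rectangular rules (Crippa, 2024), and for general boundaries (Bugni, Crippa and Restrepo, 2026; Samiahulin, 2026). Crippa (2024) stresses that his test checks only a necessary condition and should not serve as a pre-test. Two questions therefore remain. If manipulation cannot be ruled out in advance, how precisely can the treatment effect be learned? And does passing a test justify the conventional interval?

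This paper answers both for one-sided manipulation. Before manipulation, the distribution of the data has $s>1$ derivatives. Any number of untreated units may then move into the treatment region. They may coordinate, be selected on their potential outcomes, and land anywhere. I call an interval *robust* if it covers the effect under every such manipulation, and I ask how short it can be when only $m$ of the $n$ units actually move.

There are three main results. First, Theorem 1 characterizes the optimal length for every boundary and every $n$ and $m$. Second, Theorem 2 evaluates it as

$$n^{-s/(2s+a)}+(m/n)^{s/(s+a)},$$

where $a=s$ for a smooth boundary, $a=\rho$ for a boundary with exactly $\rho\in(1,s)$ derivatives, and $a=\kappa$ for a fractal boundary of codimension $\kappa<1$. A single explicit interval attains this length for all $m$ at once. Among regular boundaries, the fractal ones are the only ones where robustness is free. Third, Corollary 1 shows that on every other regular boundary no pre-test can protect the conventional interval.

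The mechanism is geometric. One-sided manipulation adds mass on one side of the boundary and removes it on the other. It is invisible when this change mimics a smooth function, and that function must change sign at the boundary. A smooth boundary admits such a function, and a rough one does not. Equivalently, on a rough boundary bias can be removed to high order with *nonnegative* weights, so manipulators can push the resulting statistics in only one direction.

The closest earlier work concerns scalar scores. Ishihara and Sawada (2020) show that, under one-sided manipulation, a continuous density implies identification, and they leave vector scores open. My model follows theirs, and my results quantify how much of that population guarantee survives in a sample. Gerard, Rokkanen and Rothe (2020) derive sharp bounds under manipulation (see Section 4.2). To my knowledge, the optimal length of robust intervals was not known even for a scalar score.

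Several tools come from elsewhere. Theorem 1 follows the modulus-of-continuity method of Donoho (1994) and Cai and Low (2004), which Armstrong and Kolesár (2018) and Imbens and Wager (2019) apply to the RDD without manipulation. Exploiting a monotone adversary is familiar from semirandom models (Feige and Kilian, 2001). Polynomial inequalities on fractal sets are due to Jonsson and Wallin (1984), and Mhaskar, Narcowich and Ward (2001) derive positive quadrature rules from related inequalities. Liu and Gao (2019) and Luo and Gao (2024) study related questions under Huber contamination. Finally, Cattaneo, Titiunik and Yu (2025) show that irregular boundaries harm distance-based estimators. Here irregularity helps.

Section 2 presents the model. Section 3 constructs the interval and states the main theorems. Section 4 considers alternative approaches, Section 5 gives examples, and Section 6 concludes. Proofs are in the Appendix.

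## 2 Model and Hidden Manipulation

Let $\mathcal T\subset\mathbb R^d$ be a Borel treatment region, $\mathcal C$ its complement, and $\mathcal B$ their common boundary. Let $\sigma$ be a known probability measure with compact support $S\subset\mathcal B$. It says where the effect is averaged. After rescaling, $S$ lies in the closed unit ball. I assume throughout that $\mathcal T$ and $\mathcal C$ each contain an open ball inside $B(0,2)$.

Before manipulation, the triples $(Z_i^*,Y_{0i},Y_{1i})$, $i\le n$, are iid with law $Q$. The potential outcomes lie in $[0,1]$. Let $f$ be the density of $Z^*$, and set $g_j(z)=f(z)\,\mathbb E[Y_j\mid Z^*=z]$. The parameter of interest is

$$\tau(Q)=\frac{N(Q)}{F(Q)},\qquad N(Q)=\int(g_1-g_0)\,d\sigma,\qquad F(Q)=\int f\,d\sigma .$$

When $\sigma$ is normalized surface measure, $\tau$ is the integrated conditional average treatment effect of Crippa (2024). When $\sigma$ is a point mass, $\tau$ is the effect at that point.

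Fix $s>1$. The Hölder norm $\|u\|_s$ is the largest of the sup norms of the derivatives of order less than $s$ and the $(s-\lceil s\rceil+1)$-Hölder constants of those of order $\lceil s\rceil-1$.

**Assumption 1** (Smoothness). $Q$ belongs to the class $\mathcal Q$ of laws with $\|f\|_s,\|g_0\|_s,\|g_1\|_s\le L$ and $F(Q)\ge\lambda>0$.

This is a quantitative form of Lee's model. Any imprecise control over the score is already included in $Z^*$.

To keep $\mathcal Q$ nondegenerate, fix a smooth, compactly supported density $f_0$ equal to a constant $c_0>0$ on $\mathcal X=B(0,3)$. I take $L\ge2\|f_0\|_s$ and $\lambda\le c_0/2$. For $\tau_0\in\{0,1/4\}$, the *reference law* $Q_{\tau_0}$ has $f=f_0$ and binary outcomes with means $1/2$ and $1/2+\tau_0$, independent of each other and of $Z^*$.

**Assumption 2** (One-sided manipulation). A possibly randomized rule sees the whole latent sample and selects some units with $Z_i^*\in\mathcal C$. It assigns each of them an arbitrary record $(Z_i,Y_i)\in\mathcal T\times[0,1]$. Every other unit has $Z_i=Z_i^*$, with $Y_i=Y_{1i}$ in $\mathcal T$ and $Y_i=Y_{0i}$ in $\mathcal C$. The researcher observes $(Z_i,Y_i)_{i\le n}$.

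The assumption fits settings where treatment is desirable and moving is costly, so that a unit moves only to gain treatment. Let $\mathcal M_m$ be the set of rules that move at most $m$ units.

Fix $\alpha\in(0,1/4]$. An interval $I$ is *robust* if $\mathbb P(\tau(Q)\in I)\ge1-\alpha$ for every $Q\in\mathcal Q$ and every rule in $\mathcal M_n$. Define

$$\Lambda_{n,m}=\inf_{I\text{ robust}}\ \sup_{Q\in\mathcal Q,\ A\in\mathcal M_m}\mathbb E|I| .$$

The benchmark $\Lambda_n^\circ$ is defined in the same way, with both coverage and length evaluated only under $\mathcal M_0$. The ratio $\Lambda_{n,0}/\Lambda_n^\circ$ is the price of allowing for manipulation when there is none.

A simple example shows why there is a price. Let $d=1$ and $\mathcal T=[0,\infty)$. Let $Z^*$ have density $(1-z/2)/2$ on $[-1,1]$. The outcomes are binary, independent of each other and of $Z^*$, with means $1/2$ and $1/2+\delta$, where $0<\delta\le1/6$. For each $z\in(0,1]$, units with density $z/4$ move from $-z$ to $z$. They are selected on $Y_1$ so that their mean of $Y_1$ is $\max\{0,\,1/2-\delta(2-z)/z\}$. The observed score is then *exactly uniform*, and

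$$\mathbb E[Y\mid Z=z]=\tfrac12+\mathbf 1\{z\ge0\}\big(\delta(1-z/2)-z/4\big)_+ .$$

This distribution is within $\chi^2$-distance $8\delta^3/3$ of a design with a uniform score, no effect and no manipulation. A constant effect $\delta=o(n^{-1/3})$ has been erased, although the latent model is linear near the cutoff.

## 3 Robust Confidence Interval

The interval is built from statistics that manipulation can only increase. A *weight* is a pair $k=(k_0,k_1)$ of bounded Borel functions that vanish outside $\mathcal X$. It is *monotone* if both functions are nonnegative on $\mathcal T$ and nonpositive on $\mathcal C$. Write $\|k\|_2^2=\sum_y\int k_y^2$ and $\|k\|_\infty=\max_y\sup|k_y|$, and define

$$\hat\theta(k)=\frac1n\sum_{i=1}^n\big[Y_ik_1(Z_i)+(1-Y_i)k_0(Z_i)\big].$$

Let $h=(h_f,h_0,h_1)$ denote a value of $(f,g_0,g_1)$, or a change in it, and let $\|h\|_s$ be the largest of its three norms. Set

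$$N(h)=\int(h_1-h_0)\,d\sigma,\quad F(h)=\int h_f\,d\sigma,\quad p_1[h]=h_1\mathbf 1_{\mathcal T}+h_0\mathbf 1_{\mathcal C},\quad p_0[h]=h_f-p_1[h].$$

Without manipulation, $\hat\theta(k)$ has mean $\langle k,p[h]\rangle=\sum_y\int k_yp_y[h]$ at $h=(f,g_0,g_1)$. For each $\ell\in\{N,-N,F,-F\}$, choose a monotone weight $k^\ell$ and compute

$$U_\ell=\hat\theta(k^\ell)+L\,b_\ell(k^\ell)+\|k^\ell\|_2\sqrt{\frac{4L}{\alpha n}},\qquad b_\ell(k)=\sup_{\|h\|_s\le1}\big|\ell(h)-\langle k,p[h]\rangle\big|.$$

The interval is

$$I=\big\{x/y:\ -U_{-N}\le x\le U_N,\ \ \max(\lambda,-U_{-F})\le y\le U_F\big\}\cap[-1,1].\tag{1}$$

In the leading cases the weights take a simple form. Take probability densities $w_{\mathcal T}$ on $\mathcal T$ and $w_{\mathcal C}$ on $\mathcal C$ that both approximate $\sigma$. With $\Delta=w_{\mathcal T}-w_{\mathcal C}$, set

$$k^N=(0,\Delta),\quad k^{-N}=(\Delta,0),\quad k^F=(w_{\mathcal T},w_{\mathcal T}),\quad k^{-F}=-(w_{\mathcal C},w_{\mathcal C}).\tag{2}$$

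Apart from the margins for bias and noise, the ranges for $N$ and for $F$ then both have width $n^{-1}\sum_i\Delta(Z_i)$. This is an estimate of the jump in the density. The manipulation test statistic thus sets the width of the interval, and no decision to accept or reject is needed.

### 3.1 Assumptions

Theorem 1 needs no further condition on the boundary. Explicit rates use the following one.

**Assumption 3** (Regular boundary). There are $\kappa\in(0,1]$ and $K\ge1$ such that, for all $b\in S$ and $0<r\le1$:

1. $r^{d-\kappa}/K\le\sigma(B(b,r))\le Kr^{d-\kappa}$;
2. both $\mathcal T\cap B(b,r)$ and $\mathcal C\cap B(b,r)$ have volume at least $r^d/K$.

In addition, $\mathcal B\cap U\subset S$ for some open set $U$ that meets $S$.

The first condition says that $S$ has dimension $d-\kappa$. It makes $\sigma$ comparable to the Hausdorff measure $\mathcal H^{d-\kappa}$ on $S$ (Mattila, 1995, Theorem 6.9). The boundary has finite area if $\kappa=1$, and it is *fractal* if $\kappa<1$.

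A *patch* is a subset of $S$ that, after a rigid motion, is the graph of a function $\beta:\mathbb R^{d-1}\to\mathbb R$ over a closed cube $E$. I require that, in some ball centered at an interior point of the patch, $\mathcal T$ lies above the graph and $\mathcal C$ below it. The patch is *smooth* if $\|\beta\|_s<\infty$. For $d=1$, an ordinary cutoff is a smooth patch. For $d\ge2$ and a noninteger $\rho\in(1,s)$, the patch is *$\rho$-rough* if $\|\beta\|_\rho<\infty$ and, for some $c>0$,

$$\inf_{\deg P<\rho}\ \sup_{E'}|\beta-P|\ge ct^\rho\quad\text{for every subcube }E'\subset E\text{ of side }t.\tag{3}$$

### 3.2 Optimal Length

Below, $c$ and $C$ are positive constants that do not depend on $n$ or $m$, and $\asymp$ means equality up to such constants.

**Proposition 1** (Validity). For any monotone weights, the interval (1) is robust. Under any $Q\in\mathcal Q$ and any rule in $\mathcal M_m$,

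$$\mathbb E|I|\le C\max_\ell R_\ell(k^\ell),\qquad R_\ell(k)=b_\ell(k)+\frac{\|k\|_2}{\sqrt n}+\frac{(m+1)\|k\|_\infty}{n}.$$

To describe the best possible length, let $\chi=\mathbf 1_{\mathcal T}-\mathbf 1_{\mathcal C}$ and $V_y[h]=(\chi\,p_y[h])_+$. This is the part of a change $h$ that manipulators cannot undo, since they can only add mass to $\mathcal T$ and remove it from $\mathcal C$. Call $h$ *hidden* if $\|h\|_s\le1$ and

$$n\sum_{y=0}^1\int_{\mathcal X}V_y[h]\,\min\Big\{V_y[h],\frac1{m+1}\Big\}\le1.\tag{4}$$

Let $\Omega_{n,m}$ be the supremum of $|N(h)|+|F(h)|$ over hidden $h$. It depends on the design only through $\mathcal T$ and $\sigma$.

**Theorem 1** (Optimal length for every boundary). For all $n\ge1$ and $0\le m\le n$,

$$c\,\Omega_{n,m}\le\Lambda_{n,m}\le C\,\Omega_{n,m}.$$

The constants depend only on $d,s,L,\lambda,\alpha$ and the radii of the two balls in Section 2. The upper bound is attained by (1), with monotone weights that minimize the convex functions $R_\ell$ up to a factor of two.

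The lower bound already holds at one of the two reference laws. It uses only manipulators who report their own $Y_1$.

The next result is the geometric core of the paper.

**Proposition 2** (Nonnegative weights of high order). Let Assumption 3 hold, and consider any of these cases:

- $\kappa<1$, with $a=\kappa$;
- $\kappa=1$, with $a=s$;
- $\kappa=1$ and $S$ is a finite union of $\rho$-rough patches, with $a=\rho$.

There is $t_0\in(0,1)$ such that, for each $t\le t_0$ and each $G\in\{\mathcal T,\mathcal C\}$, some probability density $w_G$ on $G\cap\mathcal X$ satisfies

$$\|w_G\|_\infty\le Ct^{-a},\qquad\Big|\int u\,w_G-\int u\,d\sigma\Big|\le C\|u\|_s\,t^s\quad\text{for all }u.$$

The construction spreads $\sigma$ over a thin strip on one side of the boundary. In the first and third cases, it then corrects the polynomial moments on cells of size $t$. When the strip is thinner than the irregularities of the boundary, the correction is too small to make any weight negative.

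Write $r_{n,m}(a)=n^{-s/(2s+a)}+(m/n)^{s/(s+a)}$. In particular, $r_{n,m}(s)=n^{-1/3}+(m/n)^{1/2}$.

**Theorem 2** (The price of robustness). Under Assumption 3, $\Lambda_n^\circ\asymp n^{-s/(2s+\kappa)}$. Moreover, uniformly in $0\le m\le n$:

(a) If $\kappa<1$, then $\Lambda_{n,m}\asymp r_{n,m}(\kappa)$.

(b) If $\kappa=1$, then $\Lambda_{n,m}\le Cr_{n,m}(s)$, and $\Lambda_{n,0}/\Lambda_n^\circ\to\infty$.

(c) If $\kappa=1$ and $S$ contains a smooth patch, then $\Lambda_{n,m}\asymp r_{n,m}(s)$.

(d) If $\kappa=1$ and $S$ is a finite union of $\rho$-rough patches, then $\Lambda_{n,m}\asymp r_{n,m}(\rho)$.

In each case, one robust interval attains the upper bound for all $m$ simultaneously. In particular, $\Lambda_{n,0}\asymp\Lambda_n^\circ$ if and only if the boundary is fractal.

**Remark 1** (Unknown direction). Suppose all manipulators move the same way, but the researcher does not know which way. Build a second interval by replacing $k^\ell$ with $-k^{-\ell}$, and report the convex hull of the two. The proof of Proposition 1 bounds the distance of each interval from $\tau$ regardless of direction, so the rates are unchanged.

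## 4 Alternative Approaches

### 4.1 Testing First

The usual practice is to run a test and, if it does not reject, report an interval of conventional length. The next result covers every test, including tests that use the outcomes.

**Corollary 1** (No test protects the conventional interval). Let Assumption 3 hold with $\kappa=1$. Let $\phi_n$ be tests and $I_n$ intervals such that, under $Q_0$ without manipulation,

$$\limsup\mathbb P(\phi_n=1)\le\alpha',\qquad\liminf\mathbb P(0\in I_n)\ge1-\alpha,\qquad|I_n|=O_P\big(n^{-s/(2s+1)}\big).$$

Let $M_n/n^{s/(2s+1)}\to\infty$. Then there are laws $Q^{(n)}\in\mathcal Q$ and rules in $\mathcal M_{M_n}$ under which

$$\liminf\mathbb P\big(\phi_n=0\text{ and }\tau(Q^{(n)})\notin I_n\big)\ge1-\alpha-\alpha'.$$

With both levels at 5%, the design passes the test and the interval misses the effect at least 90% of the time in the limit. For $s=2$, this takes slightly more than $n^{2/5}$ manipulators, a vanishing share even of the $n^{4/5}$ observations within the usual bandwidth.

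### 4.2 Estimated Bounds

Gerard, Rokkanen and Rothe (2020) bound the effect for a subpopulation and estimate the bounds by local polynomials. That step requires the distribution *after* manipulation to be smooth on each side of the cutoff. Here smoothness is imposed only before manipulation. The example in Section 2 shows that the difference matters: the observed density is constant, but the observed regression function bends within $4\delta$ of the cutoff. Theorem 2(c) gives the cost of dropping the stronger assumption.

### 4.3 Narrow Windows

The local randomization approach compares means in a narrow window (Cattaneo, Frandsen and Titiunik, 2015). Theorem 2(c) supports a version of it. For a smooth boundary and $m=0$, the weights (2) on a strip of width $n^{-1/3}$, with no polynomial correction, are rate optimal. Higher-order local polynomials cannot improve this rate while remaining robust.

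## 5 Examples

The table gives optimal lengths for $s=2$ when nobody manipulates.

| Boundary | Manipulation assumed away | Robust |
|---|---|---|
| Scalar cutoff, orthant, sphere | $n^{-2/5}$ | $n^{-1/3}$ |
| Weierstrass curve, $\rho=3/2$ | $n^{-2/5}$ | $n^{-4/11}$ |
| Koch snowflake, $\kappa\approx0.738$ | $n^{-0.422}$ | $n^{-0.422}$ |

### 5.1 Rectangular Rules

The rule $\mathcal T=\{z\ge0\}$ of Crippa (2024), with surface measure on $\mathcal B\cap\bar B(0,1)$, satisfies Assumption 3 with $\kappa=1$. Each face contains a smooth patch, so Theorem 2(c) applies in every dimension.

### 5.2 Rough Borders

The Koch snowflake with Hausdorff measure satisfies Assumption 3 with $\kappa=2-\log4/\log3$.

For a $\rho$-rough patch, take $\beta(x)=\sum_{i\ge1}D^{-i\rho}\cos(D^ix)$ with $D$ a large integer. It is classical that $\|\beta\|_\rho<\infty$. To check (3), take the difference of order $j=\lceil\rho\rceil$ with step $\pi D^{-i}$, starting at a multiple of the step. The $i$th term contributes $\pm2^jD^{-i\rho}$. The other terms contribute at most

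$$D^{-i\rho}\Big(\frac{\pi^j}{D^{j-\rho}-1}+\frac{2^j}{D^\rho-1}\Big),$$

which is below $D^{-i\rho}$ for large $D$. This difference annihilates polynomials of degree less than $\rho$, and any interval of length $t\le1$ contains such a progression with $D^{-i}\asymp t$. Hence (3) holds.

### 5.3 A Serrated Rule

Roughness is needed only at the scale of the bandwidth. Let $\mathcal T=\{z_2\ge t\,\mathrm{dist}(z_1/t,\mathbb Z)\}$, a sawtooth with teeth of width $t$. Let $\sigma$ be normalized arc length on a stretch of length of order one, made of cells of $\lceil s\rceil$ teeth each. Assumption 3 holds uniformly in $t$.

Each cell contains segments of at least $\lceil s\rceil$ distinct lines, so no nonzero polynomial of degree less than $s$ vanishes on it. All cells are rescaled copies of one set. Inequality (6) in the Appendix therefore holds with $r=\varepsilon t$, and the proof of Proposition 2 gives weights with $a=1$ at this scale. With $t=n^{-1/(2s+1)}$ and $m=0$, the robust interval has length $O(n^{-s/(2s+1)})$. A policymaker can thus recover the conventional rate, for the effect along the serrated boundary, by displacing a straight boundary by at most one bandwidth.

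## 6 Conclusion

Under one-sided manipulation, valid inference in the MRDD does not require a pre-test, and the cost of validity is set by the shape of the boundary. Smooth boundaries hide enough manipulation to hold the rate at $n^{-1/3}$. Rougher boundaries hide less, and fractal ones impose no loss in rate.

The results concern sharp designs with bounded outcomes and known $s$, $L$ and $\lambda$. They identify optimal rates, not optimal constants, and I have not studied the numerical performance of the intervals.

## Appendix: Proofs

Throughout, $\mu=m+1$, and polynomials have degree less than $s$ unless stated otherwise.

### Proposition 1

Let $\hat\theta^*(k)$ be the statistic computed from the sample before manipulation. It is an average of iid terms. Its mean is within $L\,b_\ell(k)$ of $\ell(Q)$, and its variance is at most $L\|k\|_2^2/n$ because $f\le L$.

For monotone $k$, each manipulator replaces a nonpositive term with a nonnegative one. If at most $m$ units move, then

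$$0\le\hat\theta(k)-\hat\theta^*(k)\le2m\|k\|_\infty/n.$$

By the left inequality and Chebyshev's inequality, $\mathbb P(U_\ell<\ell(Q))\le\alpha/4$ under every rule. When all four bounds hold, $\tau(Q)\in I$. This proves robustness.

The same display gives $\mathbb E|U_\ell-\ell(Q)|\le CR_\ell(k^\ell)$. Since $|\tau|\le1$, every point $x/y$ of $I$ satisfies

$$\Big|\frac xy-\tau\Big|=\frac{|(x-N)-\tau(y-F)|}{y}\le\frac1\lambda\sum_\ell|U_\ell-\ell(Q)|.$$

Taking expectations gives the length bound. ∎

### Theorem 1

**Upper bound.** Fix $\ell$, and let $R$ be the infimum of $R_\ell$ over monotone weights. It is positive, because $b_\ell(k)$ stays away from zero when $\|k\|_2$ is small. By Proposition 1, it suffices to show $R\le4\Omega_{n,m}$.

Let $\mathcal K$ be the set of monotone weights with $\|k\|_2\le\sqrt n$ and $\|k\|_\infty\le n/\mu$. It is convex and weakly compact in $L^2$. For $k\in\mathcal K$, the inequality $R_\ell(Rk/4)\ge R$ gives $b_\ell(Rk/4)\ge R/2$. The ball $\|h\|_s\le1$ is symmetric, so

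$$\min_{k\in\mathcal K}\ \sup_{\|h\|_s\le1}\Big[\ell(h)-\frac R4\langle k,p[h]\rangle\Big]\ge\frac R2 .$$

The bracket is affine and continuous in each argument, and $\mathcal K$ is compact. Sion's (1958) minimax theorem therefore allows the two operations to be exchanged. Thus some $h$ in the ball satisfies

$$\ell(h)\ge\frac R4\,(1+v),\qquad v=\max_{k\in\mathcal K}\langle k,p[h]\rangle\ge0.$$

Divide $h$ by $1+v$. Then $\ell(h)\ge R/4$, and $\langle k,p[h]\rangle\le1$ for all $k\in\mathcal K$.

It remains to check (4). Let $V=V[h]\mathbf 1_{\mathcal X}$ and $V'=\min(V,1/\mu)$. The weight $\chi nV'/\max(1,\sqrt n\|V'\|_2)$ belongs to $\mathcal K$. Hence

$$n\|V'\|_2^2\le n\langle V,V'\rangle\le\max(1,\sqrt n\|V'\|_2).$$

This forces $\sqrt n\|V'\|_2\le1$, and then $n\langle V,V'\rangle\le1$, which is (4). So $\Omega_{n,m}\ge R/4$.

**Lower bound.** Write $\|h\|_1$ for the sum of the $L^1(\mathcal X)$ norms of the components of $h$.

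**Lemma 1** (Hiding a change). There is $\eta_0>0$ such that the following holds for every hidden $h$, every $\tau_0\in\{0,1/4\}$ and every $0<\eta\le\eta_0$. There exist $Q'\in\mathcal Q$ and rules $A\in\mathcal M_m$ and $A'\in\mathcal M_n$ such that:

1. $|\tau(Q')-\tau_0|\ge c\eta\,|N(h)-\tau_0F(h)|$;
2. the observed samples under $(Q_{\tau_0},A)$ and $(Q',A')$ are within $C\eta$ in total variation;
3. $A'$ moves at most $C\eta n\|h\|_1$ units in expectation.

*Proof.* Let $\psi_{\mathcal T}$ and $\psi_{\mathcal C}$ be smooth probability densities supported in the two balls of Section 2.

First I normalize $h$. Multiply it by a smooth cutoff with values in $[0,1]$, equal to one on $B(0,2)$ and supported in $\mathcal X$. If $\int h_f>0$, subtract $(\int h_f)\psi_{\mathcal T}$ from $h_f$. Otherwise add $|\int h_f|\psi_{\mathcal C}$. These steps leave $N(h)$ and $F(h)$ unchanged, do not increase $V=V[h]$, and at most double $\|h\|_1$. Now $\int h_f=0$ and $\|h\|_s\le C$.

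Define $Q'$ by adding $\eta h$ to the triple $(f,g_0,g_1)$ of $Q_{\tau_0}$, keeping the outcomes binary and independent given $Z^*$. For small $\eta_0$, we have $Q'\in\mathcal Q$. Under both laws, the joint density $q(z,y_0,y_1)$ of the latent triple is at least $c$ on $\mathcal X\times\{0,1\}^2$. The first claim follows from

$$\tau(Q')-\tau_0=\eta\,\frac{N(h)-\tau_0F(h)}{F(Q')}.$$

Let $p$ and $p'=p+\eta\,p[h]$ be the densities of $(Z,Y)$ under the two laws without manipulation. Split $V=V'+V''$ with $V'=\min(V,1/\mu)$. By (4),

$$\|V'\|_2^2\le1/n,\qquad\|V''\|_1\le\mu/n.$$

For a nonnegative pair $W=(W_0,W_1)$, form $\overline W$ by adding to $W_1$ a nonnegative multiple of $\psi_{\mathcal T}$ or $\psi_{\mathcal C}$, chosen so that $\sum_y\int\chi\overline W_y=0$. The multiple is at most $\|W\|_1$. Define

$$p^{(1)}=p+\eta\chi\overline{V''},\qquad p^{(2)}=p^{(1)}+\eta\chi\overline{V'}.$$

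For small $\eta_0$, these are probability densities bounded below on $\mathcal X\times\{0,1\}$. Because $V\ge\chi p[h]$, both $p^{(1)}-p$ and $p^{(2)}-p'$ have the form $\chi W$. In each case $0\le W\le C\eta$, and $W$ is supported in $\mathcal X$ with equal mass $\omega$ in $\mathcal T$ and in $\mathcal C$.

Any such change can be produced by independent moves. If $\omega=0$, nobody moves. Otherwise let $\pi_y=\omega^{-1}\int_{\mathcal T}W_y$. A unit with latent triple $(z,y_0,y_1)$ and $z\in\mathcal C\cap\mathcal X$ moves with probability $W_{y_0}(z)\pi_{y_1}/q(z,y_0,y_1)$, which is at most one. It lands at a point of $\mathcal T$ drawn with density proportional to $W_{y_1}$, and it reports $y_1$. This removes exactly $W$ from $\mathcal C$ and adds exactly $W$ to $\mathcal T$.

Let $A'$ be the rule that turns $p'$ into $p^{(2)}$. Its $W$ has mass at most $C\eta\|h\|_1$, which gives the third claim.

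The rule that turns $p$ into $p^{(1)}$ moves at most $\eta n\|V''\|_1\le\eta\mu$ units in expectation. By Markov's inequality, it moves more than $m$ units with probability at most $\eta$. Let $A$ be this rule with all moves cancelled in that event. Finally,

$$\chi^2\big(p^{(2)},p^{(1)}\big)\le C\eta^2\|V'\|_2^2\le C\eta^2/n.$$

By Pinsker's inequality, the two product measures are within $C\eta$ in total variation. This gives the second claim. ∎

To finish, take a hidden $h$. For one of the two values of $\tau_0$,

$$|N(h)-\tau_0F(h)|\ge\big(|N(h)|+|F(h)|\big)/9.$$

Fix $\eta$ so that the distance in Lemma 1 is at most $1/4$. Under $(Q_{\tau_0},A)$, a robust interval contains both $\tau_0$ and $\tau(Q')$ with probability at least $1-2\alpha-1/4\ge1/4$. Its expected length is therefore at least $c(|N(h)|+|F(h)|)$. Taking the supremum over $h$ completes the proof. ∎

### Proposition 2

**Step 1: spreading.** For $b\in S$ and $r\le1/2$, let $J_r(b,\cdot)$ be the uniform density on $G\cap B(b,r)$. Set $w^0(z)=\int J_r(b,z)\,d\sigma(b)$. Assumption 3 gives

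$$w^0(z)\le Kr^{-d}\sigma(B(z,r))\le Cr^{-\kappa}.\tag{5}$$

In the case $a=s$, take $r=t^s$ and $w_G=w^0$. Since $u$ is Lipschitz, the error is at most $C\|u\|_s\,r$, as required.

In the fractal case take $r=\varepsilon t$, and in the rough case take $r=\varepsilon t^\rho$. The constant $\varepsilon\in(0,1]$ is fixed in Step 3. In both cases $r^{-\kappa}=\varepsilon^{-\kappa}t^{-a}$.

**Step 2: a polynomial inequality.** I decompose $\sigma$ as a finite sum $\sum_j\sigma_j$, where each $\sigma_j$ lives on a cell of diameter at most $Ct$. Let $\nu_j$ be $\sigma_j$ normalized to have mass one. I show that, for every polynomial $P$, every $b$ in the cell and every $z$ with $|z-b|\le r$,

$$|P(b)|\le C\|P\|_{L^2(\nu_j)},\qquad|P(z)-P(b)|\le C\varepsilon\|P\|_{L^2(\nu_j)},\tag{6}$$

where $C$ does not depend on $\varepsilon$, $t$ or $j$.

*Fractal case.* Take a maximal $t$-separated subset $\{b_j\}$ of $S$, and let the cells be its Voronoi partition of $S$. Cell $j$ contains $S\cap B(b_j,t/2)$ and lies in $\bar B(b_j,t)$. Its mass is therefore of order $t^{d-\kappa}$.

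Under the map $z\mapsto(z-b_j)/t$, the measure $\nu_j$ becomes a probability measure $\nu$ on the closed unit ball with $\nu(B(x,r'))\le Cr'^{\,d-\kappa}$ for all $x$ and $r'$. The family of all such measures is weakly compact. None of them charges the zero set of a nonzero polynomial, because that set has Hausdorff dimension at most $d-1<d-\kappa$.

Hence $\int P^2d\nu$ is positive and continuous on the compact product of this family with the unit sphere of polynomials. It is therefore bounded below. So the coefficients of $P$ in the rescaled coordinates are at most $C\|P\|_{L^2(\nu_j)}$, which gives (6).

*Rough case.* Divide $\sigma$ among the patches, sharing it equally where they overlap. On each patch, the resulting measure has a density in $x$ that is bounded above and below. Split $E$ into congruent cubes of side $t'\in[t/2,t]$, and let the cells be the graphs over them.

Fix a cube with lowest corner $x_0$, and let $P_0$ be the Taylor polynomial of $\beta$ at $x_0$ of degree $\lfloor\rho\rfloor$. Change coordinates by

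$$\Phi(x,z_d)=\Big(\frac{x-x_0}{t'},\ \frac{z_d-P_0(x)}{t'^{\rho}}\Big).$$

The cell becomes the graph of a function $\tilde\beta$ on $[0,1]^{d-1}$. This function is bounded and Lipschitz with uniform constants, and it satisfies (3) with the same $c$. By the Arzelà–Ascoli theorem, the family of all functions with these three properties is compact in the sup norm.

No nonzero polynomial $\tilde P$, of any degree, vanishes on the graph of a member of this family. Suppose one did, and choose it with minimal degree in the last variable. That degree is positive, since otherwise $\tilde P$ would vanish identically. By minimality, the derivative of $\tilde P$ in the last variable is nonzero at some point of the graph, and by continuity at an interior point. The implicit function theorem makes $\tilde\beta$ infinitely differentiable near that point. On small cubes of side $t''$ there, the left side of (3) is $O(t''^{\,\lceil\rho\rceil})=o(t''^{\,\rho})$, a contradiction.

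Now $\tilde P=P\circ\Phi^{-1}$ has degree at most $s^2$. By compactness, its coefficients are at most

$$C\Big(\int\tilde P(\xi,\tilde\beta(\xi))^2\,d\xi\Big)^{1/2}\le C\|P\|_{L^2(\nu_j)}.$$

The polynomials $P_0$ are uniformly Lipschitz on bounded sets, and $\rho>1$. So $|z-b|\le\varepsilon t^\rho$ implies $|\Phi(z)-\Phi(b)|\le C\varepsilon$. This gives (6).

**Step 3: correcting the moments.** Let $\nu_j'$ be the probability measure with density $\int J_r(b,\cdot)\,d\nu_j(b)$. By (6), for small $\varepsilon$,

$$\|P\|_{L^2(\nu_j')}\ge\tfrac12\|P\|_{L^2(\nu_j)},\qquad\Big|\int P\,d\nu_j-\int P\,d\nu_j'\Big|\le C\varepsilon\|P\|_{L^2(\nu_j')}.$$

The Riesz representation theorem gives a polynomial $q_j$ with $\|q_j\|_{L^2(\nu_j')}\le C\varepsilon$ such that

$$\int P\,(1+q_j)\,d\nu_j'=\int P\,d\nu_j\quad\text{for all polynomials }P.$$

By (6) again, $|q_j|\le C\varepsilon$ within distance $r$ of the cell. Fix $\varepsilon$ so that this bound is at most $1/2$, and define

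$$w_G(z)=\sum_j(1+q_j(z))\int J_r(b,z)\,d\sigma_j(b).$$

Then $0\le w_G\le\frac32w^0\le Ct^{-a}$ by (5). Taking $P=1$ shows that $w_G$ integrates to one.

Near each cell, $u$ differs from a Taylor polynomial by at most $C\|u\|_st^s$, and that polynomial is integrated exactly. Summing over the cells gives the error bound. ∎

### Theorem 2

**Step 1: upper bounds for $\Lambda_{n,m}$.** Use the weights (2) with the densities from Proposition 2. They are monotone and satisfy $b_\ell\le Ct^s$. Since $w_G$ is a probability density, they also satisfy $\|k\|_2^2\le Ct^{-a}$ and $\|k\|_\infty\le Ct^{-a}$.

For each integer $j\ge0$ with $2^j\le n^{1/(2s+a)}$, set $t_j=2^jt_0\,n^{-1/(2s+a)}$. Form the interval (1) at scale $t_j$, with $\alpha$ replaced by $\alpha2^{-j-1}$. The intersection of these intervals is robust by the union bound.

By the proof of Proposition 1, the $j$th interval has expected length at most

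$$C\Big(t_j^s+\frac{2^{j/2}}{\sqrt{nt_j^a}}+\frac m{nt_j^a}\Big)\le C\Big(t_j^s+\frac m{nt_j^a}\Big).$$

Some $t_j$ is of the order of

$$t_*=\max\big\{n^{-1/(2s+a)},\,(m/n)^{1/(s+a)}\big\}.$$

The intersection therefore has expected length at most $Cr_{n,m}(a)$, for every $m$.

**Step 2: the benchmark.** For the upper bound, use the Voronoi cells from the proof of Proposition 2, which exist for every $\kappa$. Let $G_j=G\cap B(b_j,t)$. Since $G_j$ has volume at least $t^d/K$, every polynomial satisfies

$$\sup_{B(b_j,t)}P^2\le Ct^{-d}\int_{G_j}P^2.$$

Indeed, after rescaling, the functions from the unit ball to $[0,1]$ with integral at least $1/K$ form a weakly compact set. Each gives a positive integral to $P^2$ when $P\ne0$.

Let $q_j$ be the polynomial with $\int_{G_j}Pq_j=\int P\,d\sigma_j$ for all $P$. Taking $P=q_j$ shows that $|q_j|\le C\sigma_j(S)\,t^{-d}$ on $B(b_j,t)$. The balls have bounded overlap. So the signed function $w_G=\sum_jq_j\mathbf 1_{G_j}$ has $\|w_G\|_1\le C$, $\|w_G\|_\infty\le Ct^{-\kappa}$ and approximation error at most $C\|u\|_st^s$.

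Without manipulation, Proposition 1 does not need monotone weights. Using (2) gives expected length at most $C(t^s+(nt^\kappa)^{-1/2})$. Take $t\asymp n^{-1/(2s+\kappa)}$.

For the lower bound, mollify the indicator of the $t$-neighborhood of $S$ at scale $t$, and multiply the result by $t^s$. This gives a function $u$ with

$$\|u\|_s\le C,\qquad0\le u\le t^s,\qquad u=t^s\text{ on }S.\tag{7}$$

Its support has volume at most $Ct^\kappa$, because $Ct^{\kappa-d}$ balls of radius $t$ cover $S$. Adding $\eta u$ to $g_1$ in $Q_0$, for a small constant $\eta$, changes $\tau$ by at least $c\eta t^s$. It moves the observed law by at most $C\eta^2t^{2s+\kappa}$ in $\chi^2$-distance. With $t\asymp n^{-1/(2s+\kappa)}$, the two-point argument that ends the proof of Theorem 1 gives $\Lambda_n^\circ\ge cn^{-s/(2s+\kappa)}$.

**Step 3: lower bounds in (a), (c) and (d).** For $h=(u,0,u)$,

$$N(h)=F(h)=\int u\,d\sigma,\qquad V_0[h]+V_1[h]=(\chi u)_+.$$

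Suppose that, for each small $t$, there is a function $u$ such that

$$\|u\|_s\le C,\qquad\int u\,d\sigma\ge ct^s,\qquad(\chi u)_+\le Ct^s,\qquad\mathrm{vol}\{\chi u>0\}\le Ct^a.\tag{8}$$

Then the left side of (4) is at most $Cn\min\{t^{2s+a},\,t^{s+a}/\mu\}$. This is at most one when $t$ is a small multiple of $t_*$. After dividing $h$ by a constant, it is hidden. Hence $\Omega_{n,m}\ge cr_{n,m}(a)$, and Theorem 1 gives the lower bound.

In case (a), the function in (7) satisfies (8).

In cases (c) and (d), work in the coordinates of one patch. In case (c), set $\beta_t=\beta$. In case (d), let $\beta_t$ be the convolution of $\beta$, at scale $t$, with a smooth compactly supported kernel that reproduces polynomials of degree less than $\rho$. In both cases, standard mollifier estimates give

$$\|\beta-\beta_t\|_\infty\le C_1t^a,\qquad\|\beta_t\|_s\le Ct^{a-s}.$$

Let $\zeta\ge0$ be smooth, supported in the ball from the definition of a patch, and positive at its center. Define

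$$u(z)=\zeta(z)\,t^{s-a}\big[(C_1+1)t^a-(z_d-\beta_t(x))\big].$$

Then $\|u\|_s\le C$. On and below the graph, $u\ge\zeta t^s$. Thus $\int u\,d\sigma\ge ct^s$, and $u\ge0$ on $\mathcal C$. Above the graph, $u\le Ct^s$, and $u\le0$ once $z_d-\beta(x)\ge(2C_1+1)t^a$. This is (8).

**Step 4: divergence in (b).** I use two facts from geometric measure theory (Ambrosio, Fusco and Pallara, 2000, Proposition 3.62 and Theorems 3.59 and 3.61). First, a bounded set whose topological boundary has finite $\mathcal H^{d-1}$ measure has finite perimeter. Second, consider the points where neither a set of finite perimeter nor its complement has density zero. At $\mathcal H^{d-1}$-almost every such point, the blow-ups of the set converge locally in measure to a half-space.

Apply these facts to $\mathcal T\cap U_0$, where $U_0$ is a ball centered in $S$ whose closure lies in $U$. Its boundary lies in $S\cup\partial U_0$, which has finite $\mathcal H^{d-1}$ measure. By Assumption 3, the blow-up of $\mathcal T$ is then a half-space at $\sigma$-almost every point of $U_0$. For $d=1$ this is immediate, since $S$ is finite.

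Fix $\varepsilon\in(0,1)$. Call $b\in S$ *flat* at scale $t$ if, for some unit vector $e$, the sets $\mathcal T$ and $\{z:\langle z-b,e\rangle>0\}$ differ inside $B(b,2t)$ by volume at most $\varepsilon^{d+3}t^d/(2K)$. By Fatou's lemma, the flat points have $\sigma$-measure at least $\sigma(U_0)/2$ for all $t$ below some $t_\varepsilon$.

If $b$ is flat, every $b'\in S\cap B(b,t)$ satisfies $|\langle b'-b,e\rangle|\le\varepsilon t$. Otherwise $B(b',\varepsilon t)$ would lie on one side of the hyperplane. It contains volume at least $(\varepsilon t)^d/K$ of both regions, which would contradict flatness.

Choose a maximal $2t$-separated set of flat points $b_j$, with vectors $e_j$. By Assumption 3, their number is of order $t^{1-d}$. Let $\zeta$ be smooth with values in $[0,1]$, supported in $B(0,1)$ and equal to one on $B(0,1/2)$. Define

$$u(z)=t^s\sum_j\zeta\Big(\frac{z-b_j}t\Big)\Big[2\varepsilon-\frac{\langle z-b_j,e_j\rangle}t\Big].$$

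The summands have disjoint supports. On the part of $S$ in its support, each bracket is at least $\varepsilon$.

Within the $j$th ball, $\chi u$ can be positive in only two places. One is the slab $0<\langle z-b_j,e_j\rangle<2\varepsilon t$, where it is at most $2\varepsilon t^s$. The other is the set where $\mathcal T$ differs from the half-space, which has volume at most $\varepsilon^3t^d$ and on which $|u|\le3t^s$. With constants independent of $\varepsilon$ and $t$, it follows that

$$\|u\|_s\le C,\qquad\|u\|_1\le Ct^{s+1},\qquad\int u\,d\sigma\ge c\varepsilon t^s,\qquad\int(\chi u)_+^2\le C\varepsilon^3t^{2s+1}.$$

Take $t=(\varepsilon^3n)^{-1/(2s+1)}$, which is below $t_\varepsilon$ for large $n$. A fixed multiple $h$ of $(u,0,u)$ is then hidden for $m=0$, and

$$N(h)\ge c\,\varepsilon^{-(s-1)/(2s+1)}\,n^{-s/(2s+1)},\qquad n\|h\|_1\le C_\varepsilon\,n^{s/(2s+1)}.\tag{9}$$

Since $s>1$ and $\varepsilon$ is arbitrary, Theorem 1 and Step 2 give $\Lambda_{n,0}/\Lambda_n^\circ\to\infty$. ∎

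### Corollary 1

For a large integer $j$, apply Lemma 1 with $m=0$, $\tau_0=0$, $\eta=1/j$ and the $h$ in (9). The rule $A$ then moves nobody. Choose $\varepsilon$, depending on $j$, so small that

$$|\tau(Q')|\ge j\,n^{-s/(2s+1)}\quad\text{for all large }n.$$

By (9) and the third claim of Lemma 1, $A'$ moves at most $M_n/j$ units in expectation once $n$ is large. Cancel all moves if more than $M_n$ units would move. The modified rule lies in $\mathcal M_{M_n}$, and its observed sample is within $C/j$ in total variation of an unmanipulated sample from $Q_0$.

Let $j=j(n)$ grow slowly enough that these statements hold at every large $n$, and call the resulting law $Q^{(n)}$. Under $Q_0$, the event

$$\big\{\phi_n=0,\ \ 0\in I_n,\ \ |I_n|<|\tau(Q^{(n)})|\big\}$$

has probability at least $1-\alpha-\alpha'-o(1)$. On this event, $\tau(Q^{(n)})\notin I_n$. The total variation distance tends to zero, so the same bound holds under the manipulated design. ∎
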